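\documentclass[aps,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\um}{u_{\max}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{On Predator Rescue and the Selection of Oscillations by Optimal Culling in a Genotype-Structured Prey-Predator System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A recessive mutation that makes a prey harmful can eliminate its predator and stop the population cycle. Mishra, Kumar, Vyom and Singh observed numerically that optimal culling of the mutant reverses both effects. We determine by proof when this happens. Their model is shown to be well posed for all parameters. In the case they simulate, we derive an exact balance law for the genotype frequencies. It shows that no finite culling budget saves the predator. Over long horizons, every optimal control keeps the mean predator density above an explicit bound. As the mutant penalty grows, optimal solutions converge in time average to the mutant-free limit cycle, and the optimal control and cost converge to those of a convex periodic problem. This holds under an algebraic condition met by both published parameter sets. Restoration is not automatic: near the Hopf point we find a sharp criterion beyond which optimal culling stabilizes the unstable equilibrium and removes the oscillation.
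\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Ecosystems can be disrupted from within, when evolution changes the way two species interact. A prey that becomes toxic is a standard example. Management then aims both to keep the predator and to recover the former dynamics. An optimal control problem usually penalizes only the harmful type and the effort spent on it, so it is not evident that its solution achieves either aim.

\subsubsection{Earlier work on the eco-evolutionary dynamics}

\noindent Predation on three prey genotypes was studied by Freedman and Waltman \cite{freedman}, and poisonous prey by Waltman, Braselton and Braselton \cite{waltman}. Schreiber, Patel and terHorst \cite{schreiber} analyzed permanence in related diploid Lotka--Volterra models. Selection on a rare recessive allele is slow. Haldane \cite{haldane} found that the reciprocal of its frequency changes about linearly in time, and the corresponding $1/t$ decay is central in \cite{neukirch}. In continuous time, selection also disturbs Hardy--Weinberg proportions \cite{nagylaki}.

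Without the mutant allele the model below is the Rosenzweig--MacArthur system, whose global dynamics are known \cite{hhw,cheng,ducrot}. Billiard, Mian, Smadi and T\'obi\'as \cite{billiard} recently proved that the mean growth rate of a rare mutant decides whether it can invade a resident cycle. For the recessive allele considered here that rate is zero under every control, so a nonlinear criterion is needed.

\subsubsection{Earlier work on the optimal control}

\noindent The closest work is that of Mishra, Kumar, Vyom and Singh \cite{mishra}, who introduced the control problem studied here. They derived the Pontryagin conditions and reported rescue and restored oscillations in simulations. They also proved global existence under the hypothesis $\max(m_1,m_2)X_{\max}<sa$, where $X_{\max}$ bounds the prey. That hypothesis makes the predator decay exponentially under every control, so it excludes rescue. We know of no proof of rescue or restoration for this problem.

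We use occupation measures, a standard tool for long-run control \cite{gaitsgory,trelatzhang}; see \cite{survey} for the related turnpike theory. The particular difficulty here is that the control loses its influence as the mutant becomes rare, while its cost does not vanish.

\subsubsection{Objectives}

\noindent We establish the following.
\begin{enumerate}
\item Global existence and existence of optimal controls for all parameters (Theorem \ref{t:exist}).
\item The impossibility of rescue on a finite budget (Theorem \ref{t:budget}), and an explicit rescue bound for optimal controls (Theorem \ref{t:rescue}).
\item Convergence of optimal solutions to the limit cycle, with the exact limiting control and cost, for a range of parameters containing both sets of \cite{mishra} (Theorems \ref{t:select} and \ref{t:restore}). This is the main result.
\item A sharp criterion near the Hopf point that separates restoration from suppression of the oscillation (Theorem \ref{t:hopf}).
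\end{enumerate}

\subsubsection{Plan of the paper}

\noindent Section \ref{s:model} gives the model, the assumptions and an auxiliary periodic problem. Section \ref{s:results} contains the theorems and proofs. Section \ref{s:disc} discusses their meaning and limits, and Section \ref{s:conc} concludes.

\section{Model and Methods}\label{s:model}

\subsection{The control problem with three prey genotypes}

\noindent Let $x_1,x_2,x_3$ be the densities of the prey genotypes AA, Aa, aa, and let $y$ be the predator density. Put $x=x_1+x_2+x_3$, $p_i=x_i/x$ and $P=y/(a+x)$. We call $P$ the predation pressure. The model of \cite{mishra} is
\begin{equation}\label{model}
\begin{aligned}
\dot x_1&=\alpha_1x\left(\beta_{11}p_1^2+\beta_{12}p_1p_2+\tfrac14\beta_{22}p_2^2\right)-(\alpha_1x/K+d_1+m_1P)x_1,\\
\dot x_2&=\alpha_2x\left(2\beta_{13}p_1p_3+\beta_{23}p_2p_3+\beta_{12}p_1p_2+\tfrac12\beta_{22}p_2^2\right)-(\alpha_2x/K+d_2+m_2P)x_2,\\
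\dot x_3&=\alpha_3x\left(\beta_{33}p_3^2+\beta_{32}p_2p_3+\tfrac14\beta_{22}p_2^2\right)-(\alpha_3x/K+d_3+m_3P+u)x_3,\\
\dot y&=P(m_1x_1+m_2x_2-m_3x_3)-sy,
\end{aligned}
\end{equation}
with positive parameters. A control is a measurable function $u$ with values in $[0,\um]$. The cost, Eq.~(8) of \cite{mishra}, is
\begin{equation}\label{cost}
J(u)=\int_0^T\left[Qx_3^2+cu^2+\epsilon(x_1^2+x_2^2)\right]dt+Rx_3(T)^2,\qquad Q,c>0,\quad \epsilon,R\ge0 .
\end{equation}
Here $\epsilon$ is a small regularization weight. We write $V_T=\inf J$, and $\av{\cdot}_T$ for the time average over $[0,T]$.

\begin{table}[t]
\centering
\begin{tabular}{ll}
\hline
Symbol & Meaning\\
\hline
$r=\alpha-d,\quad b=\alpha/K,\quad K_0=r/b$ & net growth rate, crowding, predator-free prey density\\
$\delta=m-m_3,\quad M=m+m_3$ & advantage of the mutant, its effect on the predator\\
$q=p_3+p_2/2,\quad \sigma=u-\delta P$ & mutant allele frequency, net selection against aa\\
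$x^*=as/(m-s),\quad P^*=(r-bx^*)/m$ & mutant-free equilibrium $E=(x^*,y^*)$, $y^*=(a+x^*)P^*$\\
$u^*=\delta P^*$ & effort that cancels selection at $E$\\
$W^*=(r+s)^2/(4bs)$ & asymptotic bound on $x+y$\\
$x_c=[mK_0-s(a+K_0)]/M,\quad q_c=\sqrt{x_c/K_0}$ & mutant levels that exclude the predator\\
\hline
\end{tabular}
\caption{Notation under assumption (A1).}\label{tab:not}
\end{table}

Except in Theorem \ref{t:exist}, we fix an initial state with four positive entries and assume the following, in the notation of Table \ref{tab:not}.
\begin{itemize}
\item[(A1)] $\alpha_i=\alpha$, $\beta_{ij}=1$, $d_i=d<\alpha$, and $m_1=m_2=m>m_3$.
\item[(A2)] $m>s$ and $a+2x^*<K_0$, so that the mutant-free system oscillates.
\item[(A3)] $\um>\delta W^*/a$, so that culling can outweigh the advantage of the mutant.
\end{itemize}
Both simulations in \cite{mishra} satisfy these assumptions (Table \ref{tab:num}). The letter $C$ denotes positive constants that do not depend on time, on the control or on the weights.

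Put $n=x_1+x_2/2=(1-q)x$. Under (A1) the three birth terms are $\alpha x$ times $(1-q)^2$, $2q(1-q)$ and $q^2$. Hence
\begin{gather}
\dot x=x(r-bx-mP-\sigma p_3),\qquad \dot y=y\left[\frac{(m-Mp_3)x}{a+x}-s\right],\label{xy}\\
\dot q=-\sigma p_3(1-q),\qquad \dot p_3=\alpha(q^2-p_3)-\sigma p_3(1-p_3),\qquad (\ln n)'=r-bx-mP.\label{qp}
\end{gather}

\subsubsection{The mutant-free system}

\noindent We use the following classical result \cite{hhw,cheng}, summarized in \cite[Sec.~2]{ducrot}. Consider
\begin{equation}\label{RM}
\dot x=x(r-bx-mP),\qquad \dot y=y\left[\frac{\tilde mx}{a+x}-s\right],
\end{equation}
with $\tilde m>s$ and $\tilde x=as/(\tilde m-s)<K_0$. If $a+2\tilde x>K_0$, the positive equilibrium is linearly stable and attracts the open quadrant. If $a+2\tilde x<K_0$, it is a source, and a unique, orbitally asymptotically stable periodic orbit attracts the rest of the open quadrant.

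The mutant-free system is \eqref{RM} with $\tilde m=m$. We denote its cycle by $\Gamma=(x_\Gamma(t),y_\Gamma(t))$, its period by $\tau$, and averages over $\Gamma$ by $\av{\cdot}$.

\subsubsection{A convex problem on the cycle}

\noindent Let $\mathcal U$ be the set of $\tau$-periodic controls. On $\Gamma$ we have $m\av P=r-b\av x$, so $\delta\av P<\alpha$. For $u\in\mathcal U$, the equation $\dot z=\alpha-(\alpha+u-\delta P)z$ along $\Gamma$ therefore has the unique periodic solution
\begin{equation}\label{zu}
z_u(t)=\alpha\int_0^\infty\exp\left(-\int_{t-\ell}^t(\alpha+u-\delta P)\,dt'\right)d\ell .
\end{equation}
The quantity $z_u$ is the excess factor of aa over Hardy--Weinberg proportions when the allele is rare. The functional $F(u)=\av{z_u}$ is convex and $L^2$-continuous on $\mathcal U$. Averaging $\dot z_u/z_u$ gives
\begin{equation}\label{meanz}
\av{u-\delta P}=\alpha\av{1/z_u-1}.
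\end{equation}
Thus $F(0)>1$ by Jensen's inequality. Also $F(\um)<1$ by (A3), because $x+y\le W^*$ on $\Gamma$ (see Lemma \ref{l:bounds}). It follows that
\begin{equation}\label{kappa}
\kappa=\min\{\av{u^2}:u\in\mathcal U,\ F(u)\le1\}
\end{equation}
is positive and has a unique minimizer $u_\Gamma$. Slater's condition holds, so there is a multiplier $\Lambda\ge0$ with
\begin{equation}\label{mult}
\av{u^2}+\Lambda(F(u)-1)\ge\kappa\qquad(u\in\mathcal U).
\end{equation}
Taking $u=0$ shows that $\Lambda>0$. For a constant effort $v$ at the equilibrium $E$, the analogue of $F$ is
\[
z(v)=\alpha/\alpha_v,\qquad \alpha_v=\alpha+v-u^*>0 .
\]

We say that the problem \emph{selects the cycle} if the following holds, with $c$ and $R$ fixed. For all sequences $Q_k\to\infty$ and $\epsilon_k\to0$ there are horizons $T_k^0$ such that, for any $T_k\ge T_k^0$ and any corresponding optimal controls $u_k$,
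\begin{equation}\label{select}
\frac{V_{T_k}}{T_k}\to c\kappa,\qquad \av{\varphi(x_1,x_2,x_3,y,u_k)}_{T_k}\to\av{\varphi(x_\Gamma,0,0,y_\Gamma,u_\Gamma)}\quad\text{for every continuous }\varphi .
\end{equation}
It \emph{selects the equilibrium} if the same holds with the limits $c(u^*)^2$ and $\varphi(x^*,0,0,y^*,u^*)$.

\section{Results}\label{s:results}

\subsection{Existence and Uniform Bounds}

\subsubsection{Global existence for all parameters}

\begin{theorem}\label{t:exist}
Let the parameters in \eqref{model} be arbitrary positive numbers, and let the initial state be nonnegative with $x(0)>0$. Every control gives a unique absolutely continuous solution on $[0,\infty)$. It is nonnegative, has $x>0$, and is bounded independently of the control. For every $T$ the cost \eqref{cost} has a minimizer.
\end{theorem}

\pf The vector field is smooth for $x>0$, and each component is nonnegative where the corresponding variable vanishes. This gives a unique local nonnegative solution. Put $A=\max\alpha_i\cdot\max\beta_{ij}$. The birth terms sum to at most $Ax(p_1+p_2+p_3)^2=Ax$. In $W=x+y$ the predation terms sum to $-2m_3x_3P\le0$. Hence
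\[
\dot W+sW\le x\left(A+s-x\min\alpha_i/K\right)\le K(A+s)^2/(4\min\alpha_i).
\]
So $W$ is bounded and $\dot x\ge-Cx$, and the solution is global. A minimizing sequence has a subsequence whose controls converge weakly in $L^2$ and whose states converge uniformly, by Arzel\`a--Ascoli. The control enters \eqref{model} linearly, so the limit is a solution. It is optimal by weak lower semicontinuity of $\int u^2$.\epf

\subsubsection{A balance law and uniform bounds}

\noindent Define
\[
D=p_1p_3-\frac{p_2^2}{4},\qquad \theta=\frac{4x_1x_3}{x_2^2},\qquad \xi=\ln\theta,\qquad H=\frac{2x_1}{x_2}+\ln\frac{x_2}{x_3}.
\]
Hardy--Weinberg proportions correspond to $\theta=1$. There $H=\ln2+(1-q)/q+\ln[(1-q)/q]$, which is Haldane's function \cite{haldane}. The next identity extends his formula exactly to arbitrary proportions and variable selection.

\begin{lemma}\label{l:balance}
For every control,
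\begin{gather}
\dot H=u-\delta P-\alpha p_1(\theta+\theta^{-1}-2),\label{H}\\
(2x_1/x_2)'=\alpha(1-q)(1-\theta),\qquad \dot\xi=\alpha p_1(\theta^{-1}-1)-\sigma-\alpha D(1/p_1+4/p_2).\label{xi}
\end{gather}
\end{lemma}

\pf We have $D=p_1-(1-q)^2=q(1-q)-p_2/2=p_3-q^2$. Therefore
\begin{equation}\label{logs}
\left(\ln\frac{x_1}{n}\right)'=-\frac{\alpha D}{p_1},\qquad \left(\ln\frac{x_2}{n}\right)'=\frac{2\alpha D}{p_2},\qquad \left(\ln\frac{x_3}{n}\right)'=-\sigma-\frac{\alpha D}{p_3}.
\end{equation}
Substituting $D=(\theta-1)p_2^2/4$ and $D/p_3=p_1(1-\theta^{-1})$ gives \eqref{xi}, and also
\[
(\ln(x_2/x_3))'=\sigma+\tfrac12\alpha p_2(\theta-1)+\alpha p_1(1-\theta^{-1}).
\]
Adding the first equation of \eqref{xi}, with $1-q=p_1+p_2/2$, gives \eqref{H}.\epf

\begin{lemma}\label{l:bounds}
For every control and all $t\ge0$,
\[
x\le K_0+Ce^{-rt},\quad x+y\le W^*+Ce^{-st},\quad x,\,p_1,\,\theta\ge1/C,\quad q^2\le Cp_3,\quad H\ge-C .
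\]
\end{lemma}

\pf Since $mP+\sigma p_3\ge0$, we have $\dot x\le x(r-bx)$. As in Theorem \ref{t:exist}, $\dot W+sW\le x(r+s-bx)\le sW^*$. This proves the first two bounds.

While $1-q\le m_3/(2M)$, we have $p_3\ge1-2(1-q)\ge m/M$, so $\dot y\le-sy$. On such a time interval $\int P\le C$. Since $(\ln(1-q))'\ge-\delta P$, it follows that $1-q\ge1/C$ at all times. Similarly, while $x\le x^*/2$ we have $\dot y\le-y/C$ and $(\ln n)'\ge-mP$. Hence $x\ge n\ge1/C$ at all times.

By \eqref{logs}, $(x_1/n)'=\alpha(1-q-x_1/n)$, so $p_1\ge1/C$. If $\theta<1$, then $D<0$ and $\dot\xi\ge\alpha p_1(\theta^{-1}-1)-\um$. So $\theta\ge1/C$. Then $p_2^2=4p_1p_3/\theta\le Cp_3$, which gives $q^2\le Cp_3$. Finally, $H\ge2p_1/p_2+\ln p_2\ge1+\ln(2p_1)$.\epf

By (A3) and Lemma \ref{l:bounds}, there are $t_0,\eta_0>0$, independent of the control, with $\delta P\le\um-\eta_0$ for $t\ge t_0$. Consequently,
\begin{equation}\label{full}
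u=\um,\ t\ge t_0\quad\Longrightarrow\quad \sigma\ge\eta_0\ \text{ and }\ \dot q\le-q^2/C .
\end{equation}

\subsection{Ecological Rescue}

\subsubsection{Rescue requires sustained effort}

\begin{theorem}\label{t:budget}
For every control and every $T$,
\begin{equation}\label{budget}
\delta\int_0^TP\,dt+\alpha\int_0^Tp_1(\theta+\theta^{-1}-2)\,dt\le C+\int_0^Tu\,dt .
\end{equation}
If $\int_0^\infty u\,dt<\infty$, then $y(t)\to0$. If $u\equiv0$, then also $q$ increases to a limit $q_\infty\ge q_c$.
\end{theorem}

\pf Integrate \eqref{H} and use $H\ge-C$. If $u$ is integrable, then so is $y$. As $y$ is Lipschitz, $y\to0$. For $u\equiv0$, equations \eqref{xy}--\eqref{qp} show that $q$ increases, $p_3\to q_\infty^2$ and $x\to K_0$. Hence $\dot y/y\to MK_0(q_c^2-q_\infty^2)/(a+K_0)$, and this limit cannot be positive.\epf

\subsubsection{Reachability of the steady states}

\noindent For $0<q<q_c$ there is a steady state $E_q$ given by
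\[
p_3=q^2,\qquad x=x_q=\frac{as}{m-s-Mq^2},\qquad P=P_q=\frac{r-bx_q}{m},\qquad u=\delta P_q\in(0,\um).
\]
Along this branch $x_3$ increases from $0$ to $x_c$. Since $(m-s)x_q=as+Mx_3$, we have $P_q=P^*(1-x_3/x_c)$. The next proof moves along the branch, in the spirit of \cite{coron}.

\begin{lemma}\label{l:reach}
For every $q\in(0,q_c)$, some control drives the solution to $E_q$ as $t\to\infty$, with $u(t)\to\delta P_q$.
\end{lemma}

\pf \paragraph{Local stabilization.} Use the coordinates $(x,y,q,p_3)$ and the input $\sigma$. The linearization at $E_q$ has matrix and input vector
\[
\begin{pmatrix}j_{11}&j_{12}&0&0\\ j_{21}&0&0&-MxP\\0&0&0&0\\0&0&2\alpha q&-\alpha\end{pmatrix},\qquad -q^2\begin{pmatrix}x\\0\\1-q\\1-q^2\end{pmatrix},\qquad j_{12}=-\frac{mx}{a+x}.
\]
Suppose a left eigenvector $\ell$, with eigenvalue $\zeta$ and $\operatorname{Re}\zeta\ge0$, annihilates the input vector. Then
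\[
j_{12}\ell_1=\zeta\ell_2,\quad \zeta\ell_3=2\alpha q\ell_4,\quad(\zeta+\alpha)\ell_4=-MxP\ell_2,\quad x\ell_1+(1-q)\ell_3+(1-q^2)\ell_4=0 .
\]
If $\zeta=0$ or $\ell_2=0$, these force $\ell=0$. Otherwise they give
\[
\zeta^3+\alpha\zeta^2+k(1+q)\zeta+2k\alpha q=0,\qquad k=|j_{12}|MP(1-q)>0 .
\]
Since $1+q>2q$, all roots have negative real part by the Routh--Hurwitz criterion, a contradiction. By the Hautus test \cite{sontag}, a linear feedback for $\sigma$ stabilizes $E_q$. The control $u=\delta P+\sigma$ is admissible near $E_q$. The same gain and quadratic Lyapunov function work for all nearby $q$, in neighborhoods of uniform size.

\paragraph{Moving along the branch.} Let $\mathcal R(q)$ be the set of states that can be driven to $E_q$ as in the statement. By local stabilization and continuous dependence, $\mathcal R(q)$ is open, and $E_{q'}\in\mathcal R(q)$ implies $\mathcal R(q')\subset\mathcal R(q)$. By the uniformity just noted, $\mathcal R(q)$ is locally constant in $q$. So it does not depend on $q$, and it suffices to reach one steady state.

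\paragraph{Reaching one steady state.} Choose $q_1<q_c$ with $a+2x_{q_1}>K_0$. Apply $u=0$ until $t\ge t_0$ and $q>q_1$, which is possible by Theorem \ref{t:budget}. Apply $\um$ until $q=q_1$, using \eqref{full}. Then apply $u=\delta P$. Now $q$ is constant, $p_3\to q_1^2$, and the system for $(x,y,p_3)$ is autonomous. On the $\omega$-limit set it reduces to \eqref{RM} with $\tilde m=m-Mq_1^2$.

If $y\to0$, then $x\to K_0$ and $\dot y/y$ has a positive limit, which is absurd. So the $\omega$-limit set contains a point with $y>0$, and hence contains $E_{q_1}$. This point is asymptotically stable for the $(x,y,p_3)$ system, so the solution converges to it.\epf

\subsubsection{Optimal controls rescue the predator}

\begin{theorem}\label{t:rescue}
Define $\lambda>0$ by
\[
\lambda^2=\frac{c(u^*)^2}{Qx_c^2+c(u^*)^2}+\frac{\epsilon K_0^2}{Qx_c^2}.
\]
For any choice of optimal controls on the intervals $[0,T]$,
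\[
\limsup_{T\to\infty}\av{x_3}_T\le\lambda x_c,\qquad \liminf_{T\to\infty}\av y_T\ge\frac{ab}{m}(1-\lambda)x_c .
\]
In particular, for all $Q,c>0$ the second bound is positive when $\epsilon$ is zero or sufficiently small.
\end{theorem}

\pf By Lemma \ref{l:reach},
\begin{equation}\label{steady}
\limsup_{T\to\infty}\frac{V_T}{T}\le\inf_{0<x_3<x_c}\left[Qx_3^2+c(u^*)^2(1-x_3/x_c)^2\right]+\epsilon K_0^2=Qx_c^2\lambda^2 .
\end{equation}
Since $Q\av{x_3}_T^2\le V_T/T$ along an optimal solution, the first bound follows.

Next, $(\ln y)'+s=(mx-Mx_3)/(a+x)$ lies in $[-m_3,m]$. Multiply by $a+K_0=(a+x)+(K_0-x)$ and use Lemma \ref{l:bounds}. This gives
\[
(a+K_0)(\ln y)'\ge M\left[x_c-x_3-(K_0-x)\right]-Ce^{-rt}.
\]
Since $\ln n$ is bounded, \eqref{qp} gives $\av{K_0-x}_T=(m/b)\av P_T+O(1/T)$. Since $\ln y$ is bounded above, averaging yields $(m/b)\av P_T\ge x_c-\av{x_3}_T-C/T$. Finally, $y\ge aP$.\epf

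\subsection{Optimal Control Analysis over Long Horizons}

\subsubsection{A control that restores the cycle}

\begin{lemma}\label{l:upper}
For all weights, $\limsup_{T\to\infty}V_T/T\le c\min\{\kappa,(u^*)^2\}+\epsilon K_0^2$.
\end{lemma}

\pf The bound with $(u^*)^2$ follows from \eqref{steady}. Fix $\eta>0$. We construct a control for which $q\to0$ and $\lim\av{u^2}_T<\kappa+\eta$.

\paragraph{Inequalities near the cycle.} Mixing $u_\Gamma$ with $\um$ and mollifying gives a smooth $U\in\mathcal U$ with $F(U)<1$ and $\av{U^2}<\kappa+\eta$. Choose $\eta_1>0$ so that $Z=(1+\eta_1)z_U$ has $\av Z<1$. Let $Y$ be a periodic primitive of $Z-\av Z$. Extend $U,Z,Y$ to functions of $(x,y)$ near $\Gamma$ by a smooth retraction onto $\Gamma$.

Let $\mathcal N$ be a small compact sublevel set of a smooth strict Lyapunov function for $\Gamma$ \cite{wilson}. System \eqref{xy} differs from the mutant-free system by $O(p_3)$. So there is $q_1>0$ such that $(x,y)$ cannot leave $\mathcal N$ while $q\le q_1$.

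Put $\theta_1=1+\max_{\mathcal N}Z$. For $\theta\le\theta_1$, equation \eqref{xi} gives $\dot\theta=\alpha-(\alpha+\sigma)\theta+O(q)$. Shrink $\mathcal N$, and then $q_1$. For $(x,y)\in\mathcal N$, $q\le q_1$ and $\theta\le\theta_1$ we obtain
\begin{align}
(\theta-Z)'&\le-(\alpha+\sigma)(\theta-Z)-(u-U)Z-\alpha\eta_1/2,\label{in1}\\
(2x_1/x_2+\alpha Y)'&\ge\alpha(1-\av Z)/2\qquad\text{if }\theta\le Z.\label{in2}
\end{align}

\paragraph{Entering the neighborhood.} We must avoid convergence to the source $E$. Apply $u=0$ until $t\ge t_0$ and $y$ is very small, and then apply $\um$. By \eqref{full}, $q\le q_1$ after a further time $C/q_1$, during which $y$ grows by a factor of at most $e^{mC/q_1}$. We can therefore arrange that $(x,y)$ lies outside the curve $\Gamma$ at that moment. To approach $E$ it would have to meet $\Gamma$, and it would then be trapped in $\mathcal N$.

Since $q\to0$, the $\omega$-limit set of $(x,y)$ is invariant for the mutant-free system. It does not contain $E$. As in Lemma \ref{l:reach}, it contains a point with $y>0$. Hence it contains $\Gamma$, and $(x,y)$ enters $\mathcal N$.

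By \eqref{xi} and \eqref{full}, $\dot\xi\le-\eta_0$ whenever $\theta\ge1$, so eventually $\theta\le1$. Then \eqref{in1} gives $\theta<Z$ after a finite time. Moreover $x_1/x_2\to\infty$.

\paragraph{Staying there.} Once $x_1/x_2$ is large enough, switch to the feedback $u=U(x,y)$. As long as $q\le q_1$, inequality \eqref{in1} preserves $\theta\le Z$, and \eqref{in2} makes $2x_1/x_2+\alpha Y$ grow at least linearly. For $\theta\le\theta_1$ we have $q\le Cx_2/x_1$, where this $C$ depends on $\theta_1$. So the condition $q\le q_1$ never fails, and $q=O(1/t)$. The $\omega$-limit set of $(x,y)$ is an invariant subset of $\mathcal N$, and therefore equals $\Gamma$. Thus $\av{u^2}_T\to\av{U^2}$.\epf

\subsubsection{Limits of solutions with few mutants}

\noindent The occupation measure of a solution is its distribution at a uniformly chosen time in $[0,T]$.

\begin{lemma}\label{l:limit}
Let $u_k$ be controls on $[0,T_k]$, with $T_k\to\infty$ and $\av{x_3^2}_{T_k}\to0$. Then $\av q_{T_k}\to0$. Along a subsequence, the occupation measures of $(x,y,u_k)$ converge weakly to a measure $\mu$. Its $(x,y)$-marginal has some mass $\pi\in[0,1]$ at $E$, and the remaining mass is uniform in time along $\Gamma$. Let $v$ and $\bar u(t)$ be the conditional means of $u$ at $E$ and at $\Gamma(t)$. Then
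\begin{equation}\label{constr}
v\ge u^*,\qquad \pi z(v)+(1-\pi)F(\bar u)\le1 .
\end{equation}
Here we set $v=u^*$ if $\pi=0$, and $\bar u=u_\Gamma$ if $\pi=1$.
\end{lemma}

\pf All averages in this proof are over $[0,T_k]$.

\paragraph{Compactness.} By Lemma \ref{l:bounds}, the averages of $p_3$ and $q$ tend to zero. By \eqref{logs},
\[
(\ln(x_2/n))'=2\alpha p_1p_3/p_2-\alpha p_2/2 .
\]
Since $x_2/n\le2$, the average of $p_3/p_2$ tends to zero. So does that of $|D|(1/p_1+4/p_2)$.

By \eqref{budget}, the averages of $e^\xi$ are bounded. Also $\xi\ge-C$, and \eqref{xi} gives $\dot\xi\le C$. Integrating $e^\xi$ over $[T_k-1,T_k]$ then shows that $\xi(T_k)\le C+\ln T_k$. The occupation measures of $(x,y,\xi,u_k)$ are tight, with $\xi^2$ uniformly integrable. Let $\mu$ be a subsequential limit.

\paragraph{The ecological marginal.} Let $L$ denote differentiation along the mutant-free system. For smooth $\psi(x,y)$ we have $\dot\psi=L\psi+O(p_3)$, so $\int L\psi\,d\mu=0$. The marginal is thus invariant, and it is supported in $x\ge1/C$. By Poincar\'e recurrence it is carried by $E$, $\Gamma$ and $(K_0,0)$.

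Since $\ln y$ is bounded above, $\int[mx/(a+x)-s]\,d\mu\le0$. The integrand has mean zero on $E$ and on $\Gamma$, and is positive at $(K_0,0)$. So this last point has no mass. Averaging $(\psi\xi)'$ with the help of \eqref{xi} now gives
\begin{equation}\label{weak}
\int\left\{\xi L\psi+\psi\left[\alpha(e^{-\xi}-1)-\sigma\right]\right\}d\mu=0 .
\end{equation}

\paragraph{Two constraints.} Let $\chi=1$, or let $\chi$ be a smooth cutoff that equals $1$ near $E$, vanishes near $\Gamma$, and satisfies $0\le\chi\le1$ and $L\chi\le0$. Such a cutoff exists because $E$ is a source: take a nonincreasing function of a quadratic form that grows along the flow near $E$. Put $\tilde H=H+C\ge0$. Then
\[
(\chi\tilde H)'\le\chi\dot H+Cp_3\tilde H,\qquad p_3\tilde H\le2p_3/p_2+p_3\ln(1/p_3)+Cp_3 .
\]
The average of the last expression tends to zero. Since $\chi\tilde H\ge0$ at time $T_k$, we get $\liminf\av{\chi\dot H}_{T_k}\ge0$. Insert \eqref{H}, truncate its nonnegative term $\theta+\theta^{-1}-2$, and pass to the limit. Removing the truncation gives
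\[
\int\chi\left[\sigma-\alpha(e^\xi+e^{-\xi}-2)\right]d\mu\ge0 .
\]
We have $L\chi=0$ on the support of $\mu$. So \eqref{weak} with $\psi=\chi$ turns this into
\begin{equation}\label{two}
\int\chi(e^\xi-1)\,d\mu\le0\qquad\text{for both choices of }\chi .
\end{equation}

\paragraph{Conditional means.} Suppose $\pi>0$. With $\psi$ the cutoff, \eqref{weak} gives $\mathbb E[e^{-\xi}\mid E]=1/z(v)$. Jensen's inequality and \eqref{two} give $z(v)\le\mathbb E[e^\xi\mid E]\le1$. Hence $v\ge u^*$.

Suppose $\pi<1$, and put $\bar\xi(t)=\mathbb E[\xi\mid\Gamma(t)]$. Take $\psi$ supported near $\Gamma$ in \eqref{weak}. In the sense of distributions,
\[
\bar\xi'=\alpha\left(\mathbb E[e^{-\xi}\mid\Gamma(t)]-1\right)-\bar u+\delta P\ge\alpha(e^{-\bar\xi}-1)-\bar u+\delta P .
\]
So $\bar\xi$ is Lipschitz, and $e^{\bar\xi}$ is a periodic supersolution of the equation for $z_{\bar u}$. Therefore $z_{\bar u}\le e^{\bar\xi}\le\mathbb E[e^\xi\mid\Gamma(t)]$. Now \eqref{two} with $\chi=1$ proves \eqref{constr}.\epf

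\subsubsection{The selection principle}

\begin{theorem}\label{t:select}
(a) If $v^2+\Lambda(z(v)-1)>\kappa$ for all $v\in[u^*,\um]$, the problem selects the cycle.

(b) If $\av{u^2}+2\alpha u^*(F(u)-1)>(u^*)^2$ for all $u\in\mathcal U$, the problem selects the equilibrium.
\end{theorem}

\pf By Lemma \ref{l:upper}, choose $T_k^0\ge k$ so that, for $T\ge T_k^0$ and the weights $Q_k,\epsilon_k$,
\[
V_T/T\le c\min\{\kappa,(u^*)^2\}+\epsilon_kK_0^2+1/k .
\]
Along optimal solutions $\av{x_3^2}_{T_k}\le V_{T_k}/(Q_kT_k)\to0$, so Lemma \ref{l:limit} applies to every subsequence. For any $\Lambda'\ge0$, Jensen's inequality and \eqref{constr} give
\[
\min\{\kappa,(u^*)^2\}\ge\int u^2d\mu\ge\pi\left[v^2+\Lambda'(z(v)-1)\right]+(1-\pi)\left[\av{\bar u^2}+\Lambda'(F(\bar u)-1)\right].
\]

In case (a) take $\Lambda'=\Lambda$. The first bracket exceeds $\kappa$, and the second is at least $\kappa$ by \eqref{mult}. So $\pi=0$. Then $F(\bar u)\le1$ and $\kappa\le\av{\bar u^2}\le\int u^2d\mu\le\kappa$. Hence $\bar u=u_\Gamma$, and $u=\bar u$ holds $\mu$-almost everywhere.

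In case (b) take $\Lambda'=2\alpha u^*$. The first bracket is at least $v^2-2u^*(v-u^*)=(u^*)^2+(v-u^*)^2$, and the second exceeds $(u^*)^2$. So $\pi=1$, $v=u^*$, and $u=u^*$ holds $\mu$-almost everywhere.

In both cases the limit $\mu$ does not depend on the subsequence, and $x_2,x_3$ tend to zero in mean. The limit of the values follows from $V_{T_k}/T_k\ge c\av{u_k^2}_{T_k}$ and the choice of $T_k^0$.\epf

\subsection{Restoration and Suppression of Oscillations}

\subsubsection{An explicit condition for restoration}

\noindent On $\Gamma$ put $\Delta=P-P^*$ and $B=P^*-\av P$. The cycle lowers the mean predation pressure by $B$, but it adds fluctuations. The next lemma compares the two effects without requiring any knowledge of the shape of $\Gamma$. Define
\[
N=m-2s+r-ab+\frac{K_0}{a}\max\{s-2ab,0\},\qquad \rho=P^*+\frac{N(r+ab)^2}{4ab^2mx^*},\qquad \bar P=\frac{W^*-x^*}{a}.
\]

\begin{lemma}\label{l:var}
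On $\Gamma$ we have $P\le\bar P$, and
\begin{equation}\label{var}
B=\frac{b^2\av{(x-x^*)^2}}{m^2P^*}>0,\qquad \av{\Delta^2}=P^*B+\frac{\av{(\dot x/x)^2}}{m^2}\le\rho B .
\end{equation}
\end{lemma}

\pf The maximum of $y$ on $\Gamma$ occurs at $x=x^*$, and $x+y\le W^*$. So $P\le\bar P$.

\paragraph{Averages.} We have $m\Delta=-b(x-x^*)-\dot x/x$, and any function of $x$ times $\dot x$ has mean zero. Thus $mB=b\av{x-x^*}$. From $\dot y=(m-s)(x-x^*)P$ we get $\av{(x-x^*)(r-bx)}=0$, that is, $b\av{(x-x^*)^2}=mP^*\av{x-x^*}$. The two equalities in \eqref{var} follow.

\paragraph{Area integrals.} Let $d\nu=dx\,dy/(xy)$ on the region enclosed by $\Gamma$, which is traversed counterclockwise. Green's theorem gives
\begin{equation}\label{green}
\tau\av{(\dot x/x)^2}=-m\oint\frac{y\,dx}{x(a+x)}=m\int P\,d\nu,\qquad \tau\av{x-x^*}=\oint\frac{(a+x)\,dy}{(m-s)y}=\frac{1}{m-s}\int x\,d\nu .
\end{equation}
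Let $f(x)=(r-bx)(a+x)/m$. Its maximum is $\bar f=(r+ab)^2/(4bm)$, attained at $x_h=(K_0-a)/2$. The field $G=(mx(f-y),(m-s)(x-x^*)y)$ is tangent to $\Gamma$. The divergence theorem, applied to $G/(xy)$, $G/y$ and $G/x$, gives
\[
\int xf'\,d\nu=0,\qquad \int x(f+xf'-y)\,d\nu=0,\qquad \int y\left[(m-s+r-ab)x-2bx^2-as\right]d\nu=0 .
\]
Since $(x-x_h)f'\le0$, the first two identities yield
\[
\int xy\,d\nu=\int x\left[f+(x-x_h)f'\right]d\nu\le\bar f\int x\,d\nu .
\]
Now use $1/(a+x)\le1/a-x/a^2+x^2/a^3$, and eliminate $\int y\,d\nu$ by the third identity. Since $x\le K_0$,
\[
\int P\,d\nu\le\frac1{a^2s}\int xy\left[m-2s+r-ab+\frac{s-2ab}{a}\,x\right]d\nu\le\frac{N}{a^2s}\int xy\,d\nu .
\]
In particular $N>0$. With \eqref{green} and $(m-s)x^*=as$, we obtain $\av{(\dot x/x)^2}/m^2\le N\bar fB/(abx^*)=(\rho-P^*)B$.\epf

\begin{theorem}\label{t:restore}
Suppose that
\begin{equation}\label{cond}
\delta(\rho+\bar P-3P^*)<\alpha\qquad\text{and}\qquad \um\ge3u^* .
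\end{equation}
Then the problem selects the cycle, from every positive initial state. Moreover $\kappa<(u^*)^2$.
\end{theorem}

\pf Fix $v\in[u^*,\um]$. We find a control on the cycle that does better than the effort $v$ at the equilibrium. Put $\Theta=\delta(\rho+\bar P-P^*)$ and $w=\max\{3u^*-v,0\}$. By \eqref{cond}, $\Theta-w<\alpha_v$. So there is $\gamma\in[0,1)$ with $\gamma\Theta\le w$ and $(1-\gamma)\Theta<\alpha_v$. Let
\[
u=v+\gamma\delta\Delta .
\]
Then $0\le v-\gamma u^*\le u\le v+w\le\um$, so $u\in\mathcal U$. Since $\gamma\delta\rho\le w\le2v$, Lemma \ref{l:var} gives
\[
\av{u^2}\le v^2-\gamma\delta B(2v-\gamma\delta\rho)\le v^2 .
\]
Write $\alpha+u-\delta P=\alpha_v-S$, where $S=(1-\gamma)\delta\Delta$. The choice of $\gamma$ gives $\alpha_v-S>(1-\gamma)\delta\rho$. Apply Jensen's inequality to the inner time integral in \eqref{zu}. This gives
\[
F(u)\le\left\langle\frac{\alpha}{\alpha_v-S}\right\rangle=z(v)\left[1+\frac1{\alpha_v}\left\langle S+\frac{S^2}{\alpha_v-S}\right\rangle\right]<z(v),
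\]
because $\av S=-(1-\gamma)\delta B$ and $\av{S^2}\le(1-\gamma)^2\delta^2\rho B$. By \eqref{mult} and $\Lambda>0$,
\[
v^2+\Lambda(z(v)-1)>\av{u^2}+\Lambda(F(u)-1)\ge\kappa .
\]
Theorem \ref{t:select}(a) applies. The case $v=u^*$ gives $\kappa<(u^*)^2$.\epf

Table \ref{tab:num} evaluates these closed formulas for the two parameter sets of \cite{mishra}. Both satisfy (A2), (A3) and \eqref{cond}.

\begin{table}[t]
\centering
\begin{tabular}{cccccccccc}
\hline
$s$&$d$&$x^*$&$(K_0-a)/2$&$\delta W^*/a$&$P^*$&$\rho$&$\bar P$&$\delta(\rho+\bar P-3P^*)$&$\lambda$\\
\hline
1.1&0.021&0.291&0.306&0.665&0.332&3.050&1.873&0.982&0.128\\
0.891&0.0591&0.205&0.290&0.652&0.358&3.631&2.055&1.153&0.111\\
\hline
\end{tabular}
\caption{Rounded values for $\alpha=1.2$, $K=1$, $m=2.5$, $m_3=2.25$, $a=0.37$, $\um=1$. The last column uses $Q=1$, $c=0.1$, $\epsilon=10^{-6}$.}\label{tab:num}
\end{table}

\subsubsection{A sharp criterion near the Hopf point}

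\noindent We now vary $K$. The cycle is born at $K_H=\alpha a(m+s)/[r(m-s)]$, where $P^*=r/(m+s)$ and the frequency $\omega$ satisfies $\omega^2=sab=rs(m-s)/(m+s)$.

\begin{theorem}\label{t:hopf}
Assume (A1) and $m>s$, and let (A3) hold at $K=K_H$. Put
\[
\Xi=\delta\alpha\left(\frac{m-s}{s}-\frac{r}{m+s}\right)-\alpha^2-\frac{rs(m-s)}{m+s}.
\]
For all $K>K_H$ sufficiently close to $K_H$, the problem selects the cycle if $\Xi<0$, and it selects the equilibrium if $\Xi>0$.
\end{theorem}

\pf Let $h^2=\av{(x-x^*)^2}$. The Hopf bifurcation is supercritical \cite[Sec.~3.5]{kuznetsov}. So, as $K\downarrow K_H$, we have $h\to0$ and $2\pi/\tau\to\omega$, and $(\Gamma-E)/h$ approaches a harmonic solution of the linearized system in $C^1$. A subscript $1$ on $\Delta$ or $\xi$ denotes the first Fourier harmonic. Then $\Delta=\Delta_1+o(h)$ uniformly. By \eqref{var}, $B$ is of exact order $h^2$, and
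\[
\av{\Delta^2}/B\to\rho_H=P^*+\frac{P^*\omega^2}{(bx^*)^2}=\frac{r}{m+s}+\frac{m-s}{s}.
\]
Minimizing a quadratic in one Fourier coefficient gives, uniformly for $v\in[u^*,\um]$,
\begin{equation}\label{quad}
\min_{\xi_1}\left\{\av{(\delta\Delta_1-\alpha_v\xi_1-\dot\xi_1)^2}+2v\alpha_v\av{\xi_1^2}\right\}=2v\delta B\,[1+g(v)+o(1)],
\end{equation}
where
\[
g(v)=\frac{\delta\rho_H\alpha_v}{\alpha_v^2+\omega^2+2v\alpha_v}-1 .
\]
At $K=K_H$, the number $g(u^*)$ has the sign of $\Xi$.

\paragraph{The case $\Xi>0$.} For $u\in\mathcal U$ put $\xi=\ln z_u$. By \eqref{meanz},
\[
\av{u^2}+2\alpha u^*(F(u)-1)=(u^*)^2+I-2u^*\delta B,\qquad I=\av{(u-u^*)^2}+2\alpha u^*\av{e^\xi+e^{-\xi}-2}.
\]
Suppose $I\le2u^*\delta B$, so that $I=O(h^2)$. The equation for $z_u$ reads
\[
u-u^*=\delta\Delta-\alpha\xi-\dot\xi+\alpha(e^{-\xi}-1+\xi).
\]
The last term is $O(h^2)$ in $L^1$, because $0\le e^{-\xi}-1+\xi\le e^\xi+e^{-\xi}-2$. Take first harmonics, and use Bessel's inequality, $e^\xi+e^{-\xi}-2\ge\xi^2$ and \eqref{quad}. We get $I\ge2u^*\delta B[1+g(u^*)+o(1)]$. This is a contradiction for $K$ near $K_H$, uniformly in $u$. So Theorem \ref{t:select}(b) applies.

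\paragraph{The case $\Xi<0$.} Fix $\eta>0$ so small that, for $K$ near $K_H$, we have $v_1=u^*+\eta<\um-\eta$ and $g$ is negative and bounded away from zero on $[u^*,v_1]$. For $v$ in this interval, let $\xi_1$ be the minimizer in \eqref{quad}. Put
\[
\xi=\xi_1-\ln\av{e^{\xi_1}},\qquad u=v+\delta\Delta+\alpha_v(e^{-\xi}-1)-\dot\xi .
\]
Then $u=v+O(h)$ belongs to $\mathcal U$, and $z_u=z(v)e^\xi$. So $F(u)=z(v)$. Since $\av{e^{-\xi}}=1+\av{\xi_1^2}+o(h^2)$, equation \eqref{quad} gives
\[
\av{u^2}=v^2+2v\delta B\,[g(v)+o(1)]<v^2 .
\]
By \eqref{mult}, the convex function $\Phi(v)=v^2+\Lambda(z(v)-1)$ therefore exceeds $\kappa$ on $[u^*,v_1]$.

It remains to treat $v>v_1$. By \eqref{meanz}, $F(u)\le1$ implies $\av u\ge\delta\av P$, so $\kappa\ge(u^*)^2-o(1)$. Since $1-z(v_1)=\eta z(v_1)/\alpha$, the inequality $\Phi(v_1)>\kappa$ gives $\Lambda z(v_1)/\alpha<v_1+u^*+o(1)<2v_1$. Thus $\Phi'(v_1)=2v_1-\Lambda z(v_1)^2/\alpha>0$. By convexity $\Phi>\kappa$ on all of $[u^*,\um]$, and Theorem \ref{t:select}(a) applies.\epf

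The second case does occur. Take the first parameter set of Table \ref{tab:num}, but with $s=0.3$ and $K$ slightly above $K_H\approx0.479$. Then $\delta W^*/a\approx0.49<\um$ and $\Xi\approx0.36>0$. Here the mutant-free system oscillates, but the optimal solutions approach its unstable equilibrium in time average.

\section{Discussion}\label{s:disc}

\noindent The balance law \eqref{H} splits culling effort into three parts. One offsets the advantage $\delta P$ of the mutant, one is lost through departures from Hardy--Weinberg proportions, and the rest raises $H$. As long as the predator is present, the first part must keep being paid, however rare the allele becomes. This is why the limiting cost $c\kappa$ is positive.

The same law explains the selection. A cycle raises the mean prey density, an effect familiar from Armstrong and McGehee \cite{armstrong}, and so lowers the mean predation pressure. This makes the allele cheaper to hold down. But fluctuating pressure requires either a fluctuating effort or a larger loss term in \eqref{H}. When the saving dominates, the optimal control restores the cycle. When the fluctuations dominate, it keeps a few mutants and uses them to stabilize the equilibrium.

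The results have limits. Theorems \ref{t:budget}--\ref{t:hopf} assume (A1)--(A3). Theorem \ref{t:rescue} is explicit in the weights, but Theorems \ref{t:select}--\ref{t:hopf} are limit statements, and we have not estimated how large $Q$ and $T$ must be. They do not certify the particular runs of \cite{mishra}, which use $T=1000$ and a cost with a small nonzero target for $x_3$. The conclusions about optimal solutions concern time averages, and so allow different behavior near the ends of the horizon. Away from the Hopf point, condition \eqref{cond} is only sufficient, and parameters that satisfy neither hypothesis of Theorem \ref{t:select} are not classified.

\section{Conclusion}\label{s:conc}

\noindent The rescue and restoration seen numerically in \cite{mishra} can be proved in the long-horizon limit, although the cost mentions neither the predator nor the cycle. Rescue holds for all positive mutant and effort weights when the regularization is small. Restoration holds for a large mutant penalty under \eqref{cond}, and the limiting control is the unique solution of \eqref{kappa}. Near the onset of oscillations, the sign of $\Xi$ decides whether optimal culling restores the cycle or removes it.

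\end{document}
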